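\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stable limits for Markov chains]{A short proof of the stable limit theorem for additive functionals of a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{X_n\}$ be a stationary Markov chain and $\Psi$ an observable with power tails of index $\alpha\in(0,2)$. Jara, Komorowski and Olla proved that, under a spectral gap and a condition on the transition probability, the sums $N^{-1/\alpha}\sum_{n\le N}\Psi(X_n)$, suitably centered, converge to a stable law. We give an elementary proof that treats all $\alpha$ at once and does not need their additional moment hypotheses. It uses the Poisson equation for $e^{is\Psi}$ to compare the characteristic function of the sum with that of a sum of independent variables. The same argument gives their results for chains with regeneration and for continuous time jump processes.
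\end{abstract}

\keywords{Stable laws, Markov chains, spectral gap, Poisson equation}
\subjclass[2020]{60F05, 60J05}
\maketitle

\section{Introduction}

Heat can spread faster than diffusively in a one-dimensional lattice. For a harmonic chain with conservative noise, the energy distribution in the kinetic limit solves a linear Boltzmann equation \cite{BOS}. This equation describes a particle whose velocity is a function of a Markov jump process. Long waves scatter rarely, so the distance covered between two scatterings has infinite variance, and the position at large times is approximately stable.

This example led Jara, Komorowski and Olla \cite{JKO} to a general question. Take a Markov chain $\{X_n\}$ with transition operator $P$ and invariant law $\pi$, and a function $\Psi$ with tails of index $\alpha\in(0,2)$. When does $S_N=\sum_{n=1}^N\Psi(X_n)$ obey the same stable limit theorem as a sum of independent terms?

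Stable limits for Markov chains go back to Doeblin \cite{Doe} and Nagaev \cite{Nag}. The main theorem of \cite{JKO} answers the question for chains with a spectral gap. Its proof follows Gordin's martingale approximation \cite{Gor} and verifies the hypotheses of a limit theorem of Durrett and Resnick \cite{DR}, separately for $\alpha<1$, $\alpha=1$ and $\alpha>1$. Cattiaux and Manou-Abi \cite{CM} later deduced results of this type from limit theorems for mixing sequences. El Machkouri, Jakubowski and Voln\'y \cite{EJV} obtained them for uniformly integrable transition operators, from a new version of the Principle of Conditioning. Another route is Nagaev's spectral method, in which a perturbation theorem provides the leading eigenvalue of the Fourier operator; see \cite{HH,HP}. For kinetic equations there are also analytic proofs \cite{MMM,Mel}.

The proof given here needs no limit theorem for dependent variables and no perturbation theory. We solve the Poisson equation for the bounded function $f=e^{is\Psi}$ instead of $\Psi$. If $u-Pu=Pf-\pi(f)$, then $1+u$ is an eigenfunction of $Th=P(fh)$, with eigenvalue $\pi(f)$, up to an error of $L^1$ norm at most $2\|f-1\|_2\|u\|_2$. For $s$ of order $N^{-1/\alpha}$, the tails of $\Psi$ give $\|f-1\|_2=O(N^{-1/2})$, and the hypotheses on $P$ give $\|u\|_2=o(N^{-1/2})$. Since $T$ is a contraction, the errors of $N$ steps add up to $o(1)$. So $\E e^{isS_N}$ is close to $\pi(f)^N$, its value for independent terms.

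Several ingredients are known. The fact that the leading eigenvalue of $T$ equals $\pi(f)$ up to a second order error is part of the spectral method; see Hennion and Herv\'e \cite[Proposition III.1]{HH} and the earlier work cited there. The smallness of $\sqrt N\,P(f-1)$ is already used in \cite{EJV}. These two papers are the closest to ours. Correcting a test function by a solution of a Poisson equation is the perturbed test function method \cite{PSV}. Our contribution is the observation that one such correction is enough, so that the true eigenvalue is never needed.

Section \ref{s:results} states the results, numbered as in \cite{JKO}. Section \ref{s:main} contains the complete proof of the main one, Theorem \ref{t:main}. Sections \ref{s:regen} and \ref{s:jump} apply the same argument to chains with regeneration and to jump processes.

\section{Preliminaries and statements of the main results}\label{s:results}

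\subsection{Stable laws}
Fix $\alpha\in(0,2)$ and $c_*^+,c_*^-\ge0$ with $c_*^++c_*^->0$. Let $\nu$ be the measure on $\R\setminus\{0\}$ with density $\alpha c_*^\pm|\lambda|^{-1-\alpha}$ on $\{\pm\lambda>0\}$. Put
\[
\psi(\xi)=\int\bigl(e^{i\xi\lambda}-1-i\xi\chi(\lambda)\bigr)\,\nu(d\lambda),
\qquad
\chi(\lambda)=\begin{cases}0,&\alpha<1,\\ \lambda1_{[-1,1]}(\lambda),&\alpha=1,\\ \lambda,&\alpha>1.\end{cases}
\]
Then $e^{\psi}$ is the characteristic function of a stable law. In \cite{JKO} this law is said to be of type I for $\alpha<1$, of type II for $\alpha>1$ and of type III for $\alpha=1$.

\subsection{The chain and the observable}
Let $\{X_n,\,n\ge0\}$ be a Markov chain on a Polish space $E$ with transition probability $P$. The law $\pi$ of $X_0$ is invariant and ergodic. We write $\pi(h)=\int h\,d\pi$, $\|\cdot\|_p$ for the norm of the complex space $L^p(\pi)$, and $\E_x$ for the expectation when the chain starts at $x$. By invariance, $P$ is a contraction of every $L^p(\pi)$.

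\begin{condition}\label{c:tails}
The function $\Psi\colon E\to\R$ is measurable and
\[
\lim_{\lambda\to+\infty}\lambda^\alpha\pi(\pm\Psi\ge\lambda)=c_*^\pm .
\]
If $\alpha>1$, then also $\pi(\Psi)=0$.
\end{condition}

Set $S_N=\sum_{n=1}^N\Psi(X_n)$ and $b_N=N\pi\bigl(\chi(N^{-1/\alpha}\Psi)\bigr)$. Thus
\[
b_N=0\quad\text{if }\alpha\ne1,\qquad b_N=\int_{|\Psi|\le N}\Psi\,d\pi\quad\text{if }\alpha=1 .
\]

\subsection{The result under a spectral gap}

\begin{condition}\label{c:gap}
There is $a<1$ such that $\|Ph\|_2\le a\|h\|_2$ for all $h\in L^2(\pi)$ with $\pi(h)=0$.
\end{condition}

It makes no difference whether $h$ is real or complex here.

\begin{condition}\label{c:dec}
We have $P(x,dy)=p(x,y)\pi(dy)+Q(x,dy)$, with a measurable $p\ge0$ and a kernel $Q$. Moreover $\sup_y\|p(\cdot,y)\|_2<\infty$, and for some constant $C_1$,
\begin{equation}\label{e:Q}
Q(x,|\Psi|\ge\lambda)\le C_1\int_{|\Psi(y)|\ge\lambda}p(x,y)\,\pi(dy),\qquad x\in E,\ \lambda\ge0 .
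\end{equation}
\end{condition}

\begin{theorem}\label{t:main}
Let $\alpha\in(0,2)$ and assume Conditions \ref{c:tails}--\ref{c:dec}. Then, as $N\to\infty$, the law of $N^{-1/\alpha}S_N-b_N$ converges weakly to the stable law with characteristic function $e^\psi$.
\end{theorem}

\begin{remark}
This contains all three parts of \cite[Theorem 2.4]{JKO}. That theorem assumes in addition, for some $\alpha'>\alpha$, that $\|P\Psi\|_{\alpha'}<\infty$ if $\alpha>1$, and that
\begin{equation}\label{e:extra}
\sup_N\bigl\|P(\Psi1_{\{|\Psi|\le N\}})\bigr\|_{\alpha'}<\infty\quad\text{if }\alpha=1 .
\end{equation}
Hypothesis \eqref{e:extra} makes $b_N$ bounded. Since $b_N=(c_*^+-c_*^-+o(1))\log N$ when $\alpha=1$, it forces $c_*^+=c_*^-$. Theorem \ref{t:main} has no such restriction.
\end{remark}

\subsection{The result under regeneration}

\begin{condition}\label{c:split}
We have $P(x,dy)=\theta(x)q(dy)+(1-\theta(x))Q_1(x,dy)$, where $q$ is a probability measure, $Q_1$ is a transition probability, and $\theta\colon E\to[0,1]$ is measurable with $\pi(\theta)>0$. For some constants $C_2$ and $\lambda_0$,
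\[
Q_1(x,|\Psi|\ge\lambda)\le C_2\,q(|\Psi|\ge\lambda),\qquad x\in E,\ \lambda\ge\lambda_0 .
\]
\end{condition}

Put $R(x,dy)=(1-\theta(x))Q_1(x,dy)$. Then $R^n1(x)$ is the probability that the chain started at $x$ makes $n$ steps without a regeneration, that is, without a draw from $q$. We ask that the mean time to the first regeneration be bounded.

\begin{condition}\label{c:time}
$M:=\sup_x\sum_{n\ge0}R^n1(x)<\infty$.
\end{condition}

\begin{theorem}\label{t:regen}
The conclusion of Theorem \ref{t:main} also holds, for every $\alpha\in(0,2)$, under Conditions \ref{c:tails}, \ref{c:split} and \ref{c:time}.
\end{theorem}

Conditions 2.5 and 2.6 of \cite{JKO} imply ours. So this contains \cite[Theorem 2.7]{JKO}, which is proved there by coupling, for $\alpha\ne1$.

\subsection{Continuous time jump processes}
Let $m\colon E\to[m_*,\infty)$ be measurable, with $m_*>0$ and $\bar m=\pi(m)<\infty$. Let $\tau_0,\tau_1,\dots$ be i.i.d.\ exponential variables of mean $1$, independent of the chain. The process $\{X(r),\,r\ge0\}$ visits $X_0,X_1,\dots$ in turn and stays at $X_n$ for a time $m(X_n)\tau_n$. With $V=\Psi/m$, define
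\[
Y_N(t)=\frac1{N^{1/\alpha}}\int_0^{Nt}V(X(r))\,dr,\qquad
A_N(t)=\frac1N\int_0^{Nt}\frac{dr}{m(X(r))} .
\]
By the ergodic theorem, $A_N(t)\to t/\bar m$ almost surely. Finally, let
\[
\tilde\psi(\xi)=\int_0^\infty\psi(\tau\xi)\,e^{-\tau}\,d\tau .
\]

\begin{theorem}\label{t:jump}
Under the assumptions of Theorem \ref{t:main} or of Theorem \ref{t:regen}, the finite-dimensional distributions of $Y_N-b_NA_N$ converge to those of the L\'evy process $Z$ with $\E e^{i\xi Z(t)}=\exp\{t\tilde\psi(\xi)/\bar m\}$.
\end{theorem}

\begin{remark}
For $\alpha\ne1$ we have $b_N=0$ and $\tilde\psi=\Gamma(1+\alpha)\psi$, which gives parts (i) and (ii) of \cite[Theorem 2.8]{JKO}. For $\alpha=1$ and under \eqref{e:extra}, we have $\tilde\psi=\psi$ and $b_N$ is bounded, so $b_NA_N(t)$ may be replaced by $b_Nt/\bar m$. This gives part (iii), except that the factor $1/\bar m$ is missing from the centering there. The case of constant $m$ shows that it is needed.
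\end{remark}

\section{Proof of Theorem \ref{t:main} by an approximate eigenfunction}\label{s:main}

Fix $\beta$ with $\alpha/2<\beta<\min(1,\alpha)$. By Condition \ref{c:tails}, $\pi(|\Psi|^\beta)<\infty$.

The first lemma compares the chain with an independent sequence.

\begin{lemma}\label{l:compare}
Let $f\colon E\to\mathbb C$ be measurable with $|f|\le1$. Put $\mu=\pi(f)$ and $Th=P(fh)$. If $u\in L^2(\pi)$ solves
\begin{equation}\label{e:poisson}
u-Pu=Pf-\mu,
\end{equation}
then for every $N\ge1$,
\[
\|T^N1-\mu^N\|_1\le2\|u\|_2\bigl(1+N\|f-1\|_2\bigr).
\]
\end{lemma}

\begin{proof}
Let $w=1+u$. By \eqref{e:poisson},
\begin{equation}\label{e:Tw}
Tw=Pf+Pu+P\bigl((f-1)u\bigr)=\mu+u+P\bigl((f-1)u\bigr).
\end{equation}
Hence $Tw-\mu w=(1-\mu)u+P((f-1)u)$. By the Cauchy--Schwarz inequality, each of these two terms has $L^1$ norm at most $\|f-1\|_2\|u\|_2$. Since $T$ is a contraction of $L^1(\pi)$ and $|\mu|\le1$,
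\[
\|T^Nw-\mu^Nw\|_1=\Bigl\|\sum_{k=0}^{N-1}\mu^{N-1-k}T^k(Tw-\mu w)\Bigr\|_1\le2N\|f-1\|_2\|u\|_2 .
\]
Replacing $w$ by $1$ changes the left side by at most $2\|u\|_1\le2\|u\|_2$.
\end{proof}

The second lemma is the only place where Conditions \ref{c:gap} and \ref{c:dec} are used.

\begin{lemma}\label{l:poisson}
There is a constant $K$ with the following property. If $f$ is bounded and measurable and $|f-1|\le\varepsilon|\Psi|^\beta$, then \eqref{e:poisson} has a solution with $\|u\|_2\le K\varepsilon$.
\end{lemma}

\begin{proof}
Integrating \eqref{e:Q} against $\beta\lambda^{\beta-1}d\lambda$ gives
\[
P|\Psi|^\beta(x)\le(1+C_1)\int p(x,y)\,|\Psi(y)|^\beta\,\pi(dy).
\]
By Minkowski's integral inequality,
\[
B:=\bigl\|P|\Psi|^\beta\bigr\|_2\le(1+C_1)\,\pi(|\Psi|^\beta)\,\sup_y\|p(\cdot,y)\|_2<\infty .
\]
The function $h=Pf-\mu$ is $P(f-1)$ minus its mean. So $\pi(h)=0$ and $\|h\|_2\le\|P(f-1)\|_2\le B\varepsilon$. By Condition \ref{c:gap}, the series $u=\sum_{k\ge0}P^kh$ converges in $L^2(\pi)$, solves \eqref{e:poisson}, and has norm at most $B\varepsilon/(1-a)$.
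\end{proof}

The third lemma is the classical computation for independent summands. We include it for completeness.

\begin{lemma}\label{l:tails}
Suppose that $\phi\colon\R\to\mathbb C$ has finitely many discontinuities and that $|\phi(\lambda)|\le C\min(|\lambda|^\gamma,|\lambda|^\delta)$, where $0\le\gamma<\alpha<\delta$. Then
\[
\lim_{N\to\infty}N\pi\bigl(\phi(N^{-1/\alpha}\Psi)\bigr)=\int\phi\,d\nu .
\]
\end{lemma}

\begin{proof}
Since $\phi(0)=0$, the positive and negative parts of $\Psi$ can be treated separately. So let $\Psi\ge0$. Its decreasing rearrangement
\[
\Psi^*(y)=\inf\{\lambda\ge0:\pi(\Psi>\lambda)\le y\},\qquad y>0,
\]
vanishes for $y\ge1$ and has the law of $\Psi$ under Lebesgue measure on $(0,1)$. The tail condition says that $y^{1/\alpha}\Psi^*(y)\to(c_*^+)^{1/\alpha}$ as $y\to0$. In particular $\Psi^*(y)\le C'y^{-1/\alpha}$ for all $y$. Therefore
\[
N\pi\bigl(\phi(N^{-1/\alpha}\Psi)\bigr)=\int_0^\infty\phi\bigl(N^{-1/\alpha}\Psi^*(y/N)\bigr)\,dy
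\longrightarrow\int_0^\infty\phi\bigl((c_*^+/y)^{1/\alpha}\bigr)\,dy ,
\]
because the integrands converge almost everywhere and are dominated by a multiple of the integrable function $\min(y^{-\gamma/\alpha},y^{-\delta/\alpha})$. The limit equals $\int_{(0,\infty)}\phi\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\xi\in\R$, and let $f=\exp(i\xi N^{-1/\alpha}\Psi)$ and $\mu=\pi(f)$. Apply Lemma \ref{l:tails} to $\phi(\lambda)=e^{i\xi\lambda}-1-i\xi\chi(\lambda)$. The exponents $(\gamma,\delta)$ are $(0,1)$, $(0,2)$ or $(1,2)$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. We get
\begin{equation}\label{e:iid}
N(\mu-1)-i\xi b_N\longrightarrow\psi(\xi).
\end{equation}
Taking real parts gives $\|f-1\|_2^2=2\Re(1-\mu)=O(1/N)$.

Next, $|f-1|\le\varepsilon|\Psi|^\beta$ with $\varepsilon=2|\xi|^\beta N^{-\beta/\alpha}$, and $\varepsilon=o(N^{-1/2})$ because $\beta>\alpha/2$. So Lemma \ref{l:poisson} gives a solution of \eqref{e:poisson} with $\|u\|_2=o(N^{-1/2})$. By the Markov property, $T^N1(x)=\E_x\exp(i\xi N^{-1/\alpha}S_N)$. Lemma \ref{l:compare} now yields
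\[
\bigl|\E\exp(i\xi N^{-1/\alpha}S_N)-\mu^N\bigr|\le2\|u\|_2\bigl(1+N\|f-1\|_2\bigr)\longrightarrow0 .
\]
Finally, $|\mu-1|\le\varepsilon\,\pi(|\Psi|^\beta)=o(N^{-1/2})$, so $N\log\mu=N(\mu-1)+o(1)$. By \eqref{e:iid}, $e^{-i\xi b_N}\mu^N\to e^{\psi(\xi)}$. L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{remark}
Condition \ref{c:dec} served only to give $\sqrt N\|P(f-1)\|_2\to0$. The functions $\sqrt N(f-1)$ are bounded in $L^2(\pi)$ and tend to $0$ in $L^1(\pi)$. So the proof also works when Condition \ref{c:dec} is replaced by the hypothesis of \cite{EJV}, that the family $\{|Ph|^2:\|h\|_2\le1\}$ is uniformly integrable.
\end{remark}

\section{Proof of Theorem \ref{t:regen}}\label{s:regen}

It is enough to prove Lemma \ref{l:poisson} under Conditions \ref{c:tails}, \ref{c:split} and \ref{c:time}. Invariance gives $\pi\ge\pi(\theta)q$, so $q(|\Psi|^\beta)<\infty$. By Condition \ref{c:split}, $Q_1|\Psi|^\beta\le\lambda_0^\beta+C_2\,q(|\Psi|^\beta)$. Hence $B:=\sup_xP|\Psi|^\beta(x)$ is finite.

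If $|f-1|\le\varepsilon|\Psi|^\beta$, then $h=Pf-\mu$ satisfies $\pi(h)=0$ and $|h|\le2B\varepsilon$. As is standard for split chains (see \cite{Num}), put $u=\sum_{n\ge0}R^nh$. Then $|u|\le2BM\varepsilon$ and $u-Ru=h$, that is,
\[
u-Pu=h-q(u)\,\theta .
\]
Integrating against $\pi$ gives $q(u)\pi(\theta)=0$. So $q(u)=0$, and $u$ solves \eqref{e:poisson}. Lemma \ref{l:poisson} therefore holds with $K=2BM$. \qed

\section{Proof of Theorem \ref{t:jump}}\label{s:jump}

The process $X(\cdot)$ has the bounded generator $Lh=(Ph-h)/m$ and the invariant measure $m\pi$. When $X_0$ has law $\pi$, every measurable $h$ satisfies
\begin{equation}\label{e:law}
\E|h(X(r))|\le\frac{\|mh\|_1}{m_*},\qquad
\E|h(X(r))|\le\Bigl(1+\frac r{m_*}\Bigr)\|h\|_1 .
\end{equation}
The first bound holds because $\pi\le m\pi/m_*$. For the second, note that $X(r)$ is one of $X_0,\dots,X_J$, where $J=\max\{n:m_*\sum_{k<n}\tau_k\le r\}$ is independent of the chain and has mean $r/m_*$.

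\subsection*{The test function}
Fix $\xi\in\R$ and $t>0$. Put $s=\xi N^{-1/\alpha}$ and
\[
f=\frac1{1-is\Psi}=\int_0^\infty e^{is\tau\Psi}e^{-\tau}\,d\tau,\qquad\mu=\pi(f).
\]
This $f$ is the Fourier form of the auxiliary test function in Mellet's moments method \cite{Mel}. It satisfies $|f|\le1$, $|f-1|\le|s\Psi|^\beta$ and $|f-1|^2=1-\Re f$. Apply Lemma \ref{l:tails} to $\phi(\lambda)=(1-i\xi\lambda)^{-1}-1-i\xi\chi(\lambda)$, with the same exponents as before. By Fubini's theorem $\int\phi\,d\nu=\tilde\psi(\xi)$, so
\[
z_N:=N(\mu-1)-i\xi b_N\longrightarrow\tilde\psi(\xi).
\]
Let $u$ be given by Lemma \ref{l:poisson}. As in Section \ref{s:main},
\begin{equation}\label{e:sizes}
\|f-1\|_2^2=\Re(1-\mu)=O(1/N),\qquad\|f-1\|_1+\|u\|_2=o(N^{-1/2}).
\end{equation}

Define $U=(is\Psi+1-\mu)/m$ and $F(r)=\exp\int_0^rU(X(r'))\,dr'$. By \eqref{e:sizes}, $|F(r)|\le C$ for $r\le Nt$, with $C$ independent of $N$. Also
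\begin{equation}\label{e:F}
F(Nt)=\exp\bigl\{i\xi\bigl(Y_N(t)-b_NA_N(t)\bigr)-z_NA_N(t)\bigr\}.
\end{equation}
For a function $w$, let $v=fw$ and
\[
\rho:=m(Lv+Uv)=P(fw)-w+(1-\mu)v .
\]
If $w$ is bounded, then so are $v$, $Lv$ and $Uv$, and Dynkin's formula gives
\begin{equation}\label{e:dynkin}
\E_x\bigl[F(Nt)\,v(X(Nt))\bigr]-v(x)=\int_0^{Nt}\E_x\Bigl[F(r)\,\frac\rho m(X(r))\Bigr]dr .
\end{equation}
By \eqref{e:law}, for fixed $N$ each term of \eqref{e:dynkin} is a bounded linear map of $w$ from $L^1(\pi)$ to $L^1(\pi)$. So \eqref{e:dynkin} holds for every $w\in L^1(\pi)$. We take $w=1+u$.

\subsection*{Passage to the limit}
By \eqref{e:Tw}, $\rho=P((f-1)u)+(1-\mu)(v-1)$. Since $|v-1|\le|f-1|+|u|$ and $|1-\mu|\le\|f-1\|_1$, the bounds \eqref{e:sizes} give $\|v-1\|_1\to0$ and $\|\rho\|_1=o(1/N)$. By \eqref{e:law}, the right side of \eqref{e:dynkin} tends to $0$ in $L^1(\pi)$. Using the first bound in \eqref{e:law} for $f-1$ and the second for $|u|^2$, we also get
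\[
\E|v(X(Nt))-1|\le\frac{\|m(f-1)\|_1}{m_*}+\Bigl(1+\frac{Nt}{m_*}\Bigr)^{1/2}\|u\|_2\longrightarrow0 ,
\]
where the first term vanishes by dominated convergence. Thus \eqref{e:dynkin} shows that $\E_xF(Nt)\to1$ in $L^1(\pi)$.

The variables $z_NA_N(t)$ are uniformly bounded and tend to $t\tilde\psi(\xi)/\bar m$ almost surely. So \eqref{e:F} gives
\[
\E_x\exp\bigl\{i\xi\bigl(Y_N(t)-b_NA_N(t)\bigr)\bigr\}\longrightarrow\exp\{t\tilde\psi(\xi)/\bar m\}
\]
in $L^1(\pi)$. These functions are bounded by $1$, so they also converge in $L^1(m\pi)$.

Now let $0=t_0<t_1<\dots<t_k$, and consider the joint characteristic function of the increments of $Y_N-b_NA_N$ between these times. Condition on the process up to time $Nt_{k-1}$. By the Markov property and the first bound in \eqref{e:law}, the factor of the last increment can be replaced by its constant limit, at a cost $o(1)$. Induction on $k$ completes the proof. \qed

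\end{document}
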